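# A one-round delay explains why kinship can hinder cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Relatedness and repeated interaction each favor cooperation, but they need not reinforce one another. Zhang, Dong, Qin and Gavrilets (2023) showed that, among unequal players, the continuation probability required for full cooperation is not monotonic in relatedness. It falls between successive Hamilton thresholds and jumps upward at each threshold but the last. Between the last two thresholds, no continuation probability suffices. We give a short, self-contained proof of this theorem. The equilibrium condition follows from one linear identity and the fact that retaliation comes one round after defection. The dependence on relatedness can then be read off without differentiation. One argument covers the Prisoner's Dilemma and the Public Goods Game, for all group sizes and relatedness values, with arbitrary shares of the public good. Two examples show that the hypotheses of the theorem cannot be dropped.

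**Introduction**

Costly help can pay when the recipient is a relative (Hamilton, 1964) or can return the favor (Trivers, 1971; Axelrod, 1984). The second mechanism requires a credible threat to withdraw help (Friedman, 1971), and concern for the recipient can undermine that threat (Bernheim and Stark, 1988). Differences between individuals also matter. For unrelated but unequal players, Hauser et al. (2019) showed that full cooperation is the outcome of a subgame perfect equilibrium (SPE) exactly when the GRIM strategy forms one. Later studies examined optimal endowments and time-dependent contributions in that setting (Hübner et al., 2024, 2025).

Zhang et al. (2023) combined kinship and inequality in the repeated Prisoner's Dilemma (PD) and Public Goods Game (PGG). They assume that a player cooperates unconditionally once relatedness makes cooperation dominant for her in a single round. They reduce the equilibrium problem to GRIM in four propositions, which extend the method of Hauser et al. and separate low from higher relatedness. They then study the critical probability separately for the PD, the PGG with equal shares, and the PGG with unequal shares.[^1]

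In this paper, we replace these steps by a single argument. Let $\omega$ be the continuation probability and $Y_i$ the discounted defection rate of player $i$. Suppose that $i$ departs from full cooperation by always defecting. Nobody can respond before the second round, so $Y_j\le\omega Y_i$ for every other player $j$. On the other hand, a GRIM player $j$ responds to every defection in the next round, so $Y_j\ge\omega Y_i$ whatever $i$ does. The first inequality gives the necessity of the equilibrium condition, and the second gives its sufficiency.

The ingredients have precedents. Testing an equilibrium against permanent defection is standard and is used by Hauser et al. (2019). Punishment by reversion to a one-shot equilibrium goes back to Friedman (1971). It is known that payoffs in additive games depend only on each player's action frequencies (see Lesigang et al., 2026). Summing a relation between consecutive rounds is familiar from the theory of zero-determinant strategies (Press and Dyson, 2012; Akin, 2016). Finally, our rescaling of inclusive payoffs is one of the equivalences between models of altruism in Apt and Schäfer (2014).

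[^1]: This description follows their main text. We did not have access to their Supplementary Materials, and we use none of their results in the proof.

**Analytical results**

We first put the two games in a common form and then state the theorem. The complete proof is in Appendix A.

**The *n*-person asymmetric PD game.** Each of $n\ge2$ players chooses $x_i=1$ (C) or $x_i=0$ (D). Cooperation costs player $i$ an amount $c_i>0$ and produces a benefit $b_i>c_i$, which the others share equally. Her payoff is

$$f_i=-c_ix_i+\sum_{j\ne i}\frac{b_jx_j}{n-1}.$$

**Heterogeneous PGG.** Each player chooses $x_i\in[0,1]$ and receives a share $v_i$ of the total benefit, where $\sum_i v_i=1$ and $0\le v_i<c_i/b_i<1$. Her payoff is

$$f_i=-c_ix_i+v_i\sum_j b_jx_j .$$

We again write C for $x_i=1$ and D for $x_i=0$. Any $x_i<1$ counts as a defection.

**Inclusive payoffs.** Both games have the form

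$$f_i=-\kappa_ix_i+\sum_{j\ne i}\beta_{ij}x_j,\qquad \sum_j f_j=\sum_j s_jx_j,$$

with $\kappa_i>0$, $\beta_{ij}\ge0$ and $s_j=b_j-c_j>0$ (Table 1). The *Hamilton threshold* of player $i$ is $\gamma_i=\kappa_i/(\kappa_i+s_i)$. We order the players so that $0<\gamma_1\le\dots\le\gamma_n<1$, and set $\gamma_0=0$.

**Table 1. The two games in a common form.**

| | $\kappa_i$ | $\beta_{ij}$ | $\gamma_i$ |
|---|---|---|---|
| PD | $c_i$ | $b_j/(n-1)$ | $c_i/b_i$ |
| PGG | $c_i-v_ib_i$ | $v_ib_j$ | $(c_i/b_i-v_i)/(1-v_i)$ |

With relatedness $r$, player $i$ maximizes the inclusive payoff $f_i+r\sum_{j\ne i}f_j=(1-r)f_i+r\sum_jf_j$. At $r=1$ everyone maximizes the total payoff, and unconditional cooperation is trivially an SPE. So let $0\le r<1$. Dividing by $1-r$ changes no preferences. With $\rho=r/(1-r)$, which increases with $r$, the inclusive payoff becomes

$$u_i=-a_ix_i+\sum_{j\ne i}e_{ij}x_j,\qquad a_i=\kappa_i-\rho s_i,\qquad e_{ij}=\beta_{ij}+\rho s_j. \tag{1}$$

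Here $e_{ij}\ge0$, with strict inequality when $r>0$. In a single round, D is strictly dominant for the players in

$$K=\{i:a_i>0\}=\{i:r<\gamma_i\},$$

and C is dominant for the others (weakly if $r=\gamma_i$).

**The repeated game.** Actions are observed, and each round is followed by another with probability $\omega\in(0,1)$. Player $i$ maximizes the expectation of $(1-\omega)\sum_{t\ge1}\omega^{t-1}u_i(t)$. Strategies may be random and may depend on the whole history. AllC and AllD play C and D, respectively, after every history. GRIM plays C until some player, herself included, has defected, and D from then on. *Full cooperation* is the outcome in which everyone plays C in every round.

We call a strategy profile *admissible* if every player outside $K$ uses AllC. This is the assumption of Zhang et al., and it is vacuous for $r<\gamma_1$. It places no restriction on deviations. Let $G$ be the admissible profile in which every player in $K$ uses GRIM. Define

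$$L_i=\sum_{j\in K\setminus\{i\}}e_{ij},\qquad \omega^*(r)=\max_{i\in K}\frac{a_i}{L_i}, \tag{2}$$

where a ratio with denominator zero is $\infty$ and an empty maximum is $0$. Thus $a_i$ is what player $i$ gains by defecting, and $L_i$ is what the other members of $K$ can withhold from her.

**Theorem** (Zhang et al., 2023). *In both games the following statements hold.*

- **(a)** *Full cooperation is the outcome of an admissible SPE if and only if $G$ is an SPE, and this holds if and only if $\omega\ge\omega^*(r)$.*
- **(b)** *For $0\le m\le n-2$, the critical probability $\omega^*(r)$ is strictly decreasing on $[\gamma_m,\gamma_{m+1})$.*
- **(c)** *At each threshold with $0<\gamma_m<\gamma_n$, it jumps upward: $\omega^*(\gamma_m^-)<\omega^*(\gamma_m^+)$.*
- **(d)** *For $\gamma_{n-1}\le r<\gamma_n$ we have $\omega^*(r)=\infty$, so no admissible SPE yields full cooperation. For $r\ge\gamma_n$ we have $\omega^*(r)=0$, so AllC by all players is an SPE for every $\omega$.*

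For example, in the 3-person PD with $(b_1,b_2,b_3)=(6,4,3)$ and all $c_i=1$, the critical probability jumps from $1/11$ to $3/13$ at $r=\gamma_1=1/6$. In a homogeneous group all thresholds coincide, so (b) and (d) show that relatedness never hinders cooperation.

**The 2-person asymmetric PD game.** For $n=2$ and $r<\gamma_1$, Eq. (2) reads

$$\omega^*(r)=\max\left\{\frac{c_1-rb_1}{b_2-rc_2},\ \frac{c_2-rb_2}{b_1-rc_1}\right\},$$

which is the formula of Zhang et al. Part (d) gives their results for intermediate and high relatedness.

**Payoffs at medium-high relatedness.** Let $\gamma_{n-1}\le r<\gamma_n$. In an admissible profile, player $n$ faces only AllC players, so the unique admissible SPE has her use AllD. In the PD and the equal-share PGG, $\beta_{ij}$ does not depend on the recipient $i$, and hence $u_n-u_i=f_n-f_i=\kappa_i+\beta_{ni}>0$ for all $i<n$. This recovers the finding of Zhang et al. that less productive players can earn more.

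**Discussion**

Equation (2) separates the two effects of kinship. While $K$ stays fixed, relatedness lowers each gain $a_i$ and raises each loss $L_i$. At a threshold, a player leaves $K$. Her own gain from defecting is zero at that point, so nothing is won by dropping her incentive constraint. Her help is still valuable to the others, however, and the threat of losing it disappears.

The proof is short because it treats all deviations at once. Partial, random and history-dependent defections enter only through the discounted rates $Y_j$. We therefore need no continuation values and no one-shot deviation principle. Nor do we need separate treatments of the two games, of low and high relatedness, or of equal and unequal shares. The proof also shows that (a) is unchanged if "admissible SPE" is replaced by "admissible Nash equilibrium".

Two hypotheses deserve comment. First, admissibility does not follow from subgame perfection. Zhang et al. state it as an assumption, and their impossibility result depends on it (Appendix B, Example 1).

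Second, we assumed $c_i<b_i$, as they do for the 2-person PD and the PGG. For the $n$-person PD their text has the bound $\gamma_n<n$. We read this as $\gamma_n<1$, because the reduction to GRIM is false under the weaker bound (Appendix B, Example 2). Our proof of (a) needs only $e_{ij}\ge0$, so it does cover arbitrary cost-benefit ratios at $r=0$ and at all sufficiently small $r$.

**Appendix A. Proof of the theorem**

**Part (a).** For any strategy profile, define the discounted defection rate

$$Y_j=(1-\omega)\sum_{t\ge1}\omega^{t-1}\,\mathbb E[1-x_j(t)].$$

Let $\Delta_i$ be the payoff of player $i$ minus her payoff under full cooperation. If her co-players outside $K$ use AllC, their defection rates vanish, and (1) gives

$$\Delta_i=a_iY_i-\sum_{j\in K\setminus\{i\}}e_{ij}Y_j. \tag{3}$$

Since $a_i\le0\le L_i$ for $i\notin K$, the condition $\omega\ge\omega^*(r)$ says that

$$a_i\le\omega L_i\quad\text{for every player } i. \tag{4}$$

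Suppose that an admissible SPE yields full cooperation, and let player $i$ switch to AllD. Then $Y_i=1$. The others still play C in the first round, so $Y_j\le\omega$ for $j\ne i$. The switch is not profitable, so (3) gives $0\ge\Delta_i\ge a_i-\omega L_i$. This is (4).

Now assume (4), and let player $i$ use any strategy against $G$. Every GRIM co-player $j$ satisfies

$$1-x_j(t+1)\ \ge\ 1-x_i(t),$$

because either the right side is $0$ or the left side is $1$. Discounting and summing gives $Y_j\ge\omega Y_i$. Hence by (3),

$$\Delta_i\le(a_i-\omega L_i)\,Y_i\le0 .$$

So $G$ is a Nash equilibrium at the start, and likewise after every history without a defection. After any other history, $G$ has each player take her dominant action forever, regardless of what happens, which is also a Nash equilibrium. Thus $G$ is an SPE. It is admissible and yields full cooperation, which closes the cycle of implications.

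**Part (b).** On this interval $K=\{m+1,\dots,n\}$ is fixed and has at least two members. By (1), for each $i\in K$ the positive numerator $a_i$ strictly decreases with $r$, and the nonnegative denominator $L_i$ strictly increases. So every ratio in (2) strictly decreases, and so does their maximum.

**Part (c).** Evaluate the coefficients (1) at $r=\gamma_m$, where all $e_{ij}>0$. By their continuity, $\omega^*(\gamma_m^-)$ and $\omega^*(\gamma_m^+)$ are given by (2) with $K$ replaced by

$$K^-=\{i:a_i\ge0\}\qquad\text{and}\qquad K^+=\{i:a_i>0\},$$

respectively. The set $K^-$ contains both $m$ and $n$, and $a_m=0<a_n$. So the maximum over $K^-$ is finite and positive, and is attained by some $i\in K^+$. Passing to $K^+$ keeps her numerator and removes at least $e_{im}>0$ from her denominator. Her ratio therefore strictly increases, and so does the maximum.

**Part (d).** In the first range $K=\{n\}$, so $L_n=0$ and $\omega^*(r)=\infty$. In the second range $K$ is empty, so $\omega^*(r)=0$. The conclusions follow from (a). ∎

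**Appendix B. The hypotheses cannot be dropped**

These examples are not part of the proof. To check them we use the one-shot deviation principle: in a discounted repeated game with observed actions and bounded payoffs, a profile is an SPE if and only if no player gains at any history by changing her action at that history alone (Fudenberg and Tirole, 1991, Section 4.2).

**Example 1 (admissibility).** Take the 2-person PD with $b_1=b_2=3$, $c_1=1/2$, $c_2=1$ and $r=1/4$, so that $\gamma_1<r<\gamma_2$. Then $a_1=-1/3$ and $a_2=1/3$, and mutual cooperation gives $(u_1,u_2)=(4,7/2)$.

Let both players use Win-Stay Lose-Shift (Nowak and Sigmund, 1993): play C in the first round and after any round in which the two actions agreed, and play D otherwise. At any history, a one-shot deviation gains at most $1/3$ in the current round. Its only other effect is to turn the next round from mutual cooperation into mutual defection, at a discounted cost of at least $7\omega/2$. For $\omega\ge2/21$ this inadmissible profile is therefore an SPE with full cooperation, although $\omega^*(r)=\infty$.

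**Example 2 (benefits must exceed costs).** Take the 3-person PD with $(b_1,b_2,b_3)=(40,14,8)$, $(c_1,c_2,c_3)=(22,9,20)$, $r=1/2$ and $\omega=0.9$. Then $r<\gamma_1<\gamma_2<\gamma_3=5/2<n$, so every profile is admissible. Equation (1) gives

$$u_1=-4x_1+12x_2-8x_3,\qquad u_2=38x_1-4x_2-8x_3,\qquad u_3=38x_1+12x_2-32x_3 .$$

We omit the factor $1-\omega$ from repeated-game payoffs. The profile $G$ is not an equilibrium, since player 1 gets $0$ by conforming and $4$ from AllD.

Now consider three states $N$, $P$ and $Z$, which prescribe (C,C,C), (D,D,C) and (D,D,D), respectively. Play starts in $N$, and $Z$ is absorbing. From $N$ or $P$, play moves to $N$ if nobody deviates, to $P$ if player 1 alone deviates, and to $Z$ otherwise. Conforming yields $(0,260,180)$ in $N$ and $(-8,226,130)$ in $P$.

- In $N$ or $P$, a one-shot deviation by player 2 or 3 yields at most $50$.
- A one-shot deviation by player 1 yields $4-7.2<0$ in $N$ and $-12-7.2<-8$ in $P$.
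- In $Z$, everyone plays a dominant action forever.

Thus full cooperation is an SPE outcome even though $G$ is not an SPE.

**References**

Akin, E. (2016). The iterated Prisoner's Dilemma: good strategies and their dynamics. In I. Assani (ed.), *Ergodic Theory: Advances in Dynamical Systems*, 77–107. De Gruyter.

Apt, K. R. and Schäfer, G. (2014). Selfishness level of strategic games. *Journal of Artificial Intelligence Research* 49, 207–240.

Axelrod, R. (1984). *The Evolution of Cooperation*. Basic Books.

Bernheim, B. D. and Stark, O. (1988). Altruism within the family reconsidered: do nice guys finish last? *American Economic Review* 78, 1034–1045.

Friedman, J. W. (1971). A non-cooperative equilibrium for supergames. *Review of Economic Studies* 38, 1–12.

Fudenberg, D. and Tirole, J. (1991). *Game Theory*. MIT Press.

Hamilton, W. D. (1964). The genetical evolution of social behaviour. I. *Journal of Theoretical Biology* 7, 1–16.

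Hauser, O. P., Hilbe, C., Chatterjee, K. and Nowak, M. A. (2019). Social dilemmas among unequals. *Nature* 572, 524–527.

Hübner, V., Staab, M., Hilbe, C., Chatterjee, K. and Kleshnina, M. (2024). Efficiency and resilience of cooperation in asymmetric social dilemmas. *PNAS* 121, e2315558121.

Hübner, V., Hilbe, C., Staab, M., Kleshnina, M. and Chatterjee, K. (2025). Time-dependent strategies in repeated asymmetric public goods games. *Dynamic Games and Applications*.

Lesigang, F., Hilbe, C. and Glynatsi, N. E. (2026). Characterisation of reactive Nash equilibria in repeated additive games. arXiv:2606.27653.

Nowak, M. A. and Sigmund, K. (1993). A strategy of win-stay, lose-shift that outperforms tit-for-tat in the Prisoner's Dilemma game. *Nature* 364, 56–58.

Press, W. H. and Dyson, F. J. (2012). Iterated Prisoner's Dilemma contains strategies that dominate any evolutionary opponent. *PNAS* 109, 10409–10413.

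Trivers, R. L. (1971). The evolution of reciprocal altruism. *Quarterly Review of Biology* 46, 35–57.

Zhang, B., Dong, Y., Qin, C.-Z. and Gavrilets, S. (2023). Kinship can hinder cooperation in heterogeneous populations. arXiv:2305.19026.
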